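\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bs}{\backslash}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simultaneous equidistribution and approximate eigenvectors]{Simultaneous equidistribution of toric periods and approximate eigenvectors}
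\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadratic field embedded into two non-isomorphic quaternion algebras gives a diagonal torus orbit in a product of two arithmetic quotients. Blomer and Brumley proved under GRH that these orbits equidistribute, relative to the discrete spectrum, at the rate $(\log D)^{-1/4+\varepsilon}$. We give a short proof of their theorem, for real and imaginary fields, with $\log\log D$ in place of $(\log D)^\varepsilon$. The restrictions of two cusp forms to the torus are approximate eigenvectors of one self-adjoint operator, with different eigenvalues, and the binomial theorem shows that they are nearly orthogonal. Neither fractional moments nor mollifiers are needed.
\end{abstract}

\maketitle

\section{Introduction}

Gau{\ss} counted the primitive integer points on a sphere of radius $\sqrt d$ in terms of class numbers. Behind his formula lies an action of the class group of $\Q(\sqrt{-d})$ on these points. Linnik \cite{Li} used this action to prove that they become equidistributed, provided that a fixed prime splits in the field. Duke \cite{Du} removed the proviso and also treated Heegner points and closed geodesics. Each of these results concerns the orbit of a torus in an arithmetic quotient attached to a single quaternion algebra.

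\subsection{Simultaneous equidistribution}
One class group can act on two such sets at once, for instance on points of the sphere and on Heegner points. Michel and Venkatesh \cite{MV1} conjectured that the two coordinates of a diagonal orbit become independent when the two quaternion algebras are not isomorphic. The joinings theorem of Einsiedler and Lindenstrauss \cite{EL} applies to this problem when two fixed primes split, but gives no rate.

Blomer and Brumley \cite{BB} obtained a rate under the Generalized Riemann Hypothesis (GRH), with no splitting condition. They bound the Weyl sums by a fractional moment of Rankin--Selberg $L$-functions over the characters of the Arakelov class group, and estimate this moment by Soundararajan's method \cite{So}.

Blomer, Brumley and Radziwi\l\l\ \cite{BBR} later found a proof for imaginary fields, based on the mollifiers of \cite{RS}. It includes the continuous spectrum and needs only a small zero-free region for a quadratic Dirichlet $L$-function; a much larger region is announced in \cite{OAI}. Their theorem is stated with an unspecified exponent in the rate. Assing and Blomer \cite[\S1.4]{AB} put the mollifier argument into an axiomatic form.

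\subsection{Main result}\label{main}
We give a simpler proof of the main theorem of \cite{BB}, in the following setting. For $j=1,2$ let $\bB_j$ be a quaternion algebra over $\Q$ with maximal order $\mathscr O_j$, and let $\bG_j=\mathbf{PB}_j^\times$. Put $K_j=K_{j,f}K_{j,\infty}$, where $K_{j,f}$ is the image of $\widehat{\mathscr O}_j^\times$ and $K_{j,\infty}$ is a maximal compact torus of $\bG_j(\R)$. If $\bB_j$ is definite, we also allow $K_{j,\infty}=\bG_j(\R)$. If it is indefinite, we identify $(\bG_j(\R),K_{j,\infty})$ with $(\PGL_2(\R),{\rm PSO}(2))$.

Let $\bG=\bG_1\times\bG_2$ and $K=K_1\times K_2$. Quotients such as $[\bG]=\bG(\Q)\bs\bG(\A)$ carry their invariant probability measures, and $[\bG]_K=[\bG]/K$. We write $\mathcal S_d(f)$ for the sum of the sup norms of the derivatives of $f$ of order at most $d$, taken in a fixed basis of the real Lie algebra.

Let $E$ be a quadratic field, $D$ the absolute value of its discriminant, $\eta$ its quadratic character, and $\bT={\rm Res}_{E/\Q}\mathbb G_m/\mathbb G_m$. Take embeddings $\iota_j:E\hookrightarrow\bB_j$ and elements $g_j\in\bG_j(\A)$, and put $\rho_j(t)=g_j^{-1}\iota_j(t)g_j$. We assume\footnote{These are the conditions of \cite[\S1.3]{BB}, with the conjugation written in the direction that matches the right translate $\iota_j(t)g_j$.} that
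\begin{equation}\label{optimal}
\rho_j(E_p)\cap\mathscr O_{j,p}=\rho_j(\mathcal O_{E,p})\quad\text{for all primes }p,
\end{equation}
and that $\rho_j(\bT(\R))$ lies in $K_{j,\infty}$ if $E$ is imaginary and is the diagonal subgroup if $E$ is real.

\begin{theorem}\label{thm1}
Assume GRH, and suppose that $\bB_1\not\simeq\bB_2$. There is an absolute constant $d$ such that every smooth $f\in L^2_{\rm disc}([\bG]_K)$ with $\mathcal S_d(f)<\infty$ satisfies
\[
\int_{[\bT]}f(\iota_1(t)g_1,\iota_2(t)g_2)\,dt=\int_{[\bG]}f(g)\,dg+O\Big(\mathcal S_d(f)\frac{\log\log 3D}{(\log D)^{1/4}}\Big).
\]
The implied constant is effective and does not depend on $E$, $\iota_j$, $g_j$ or $f$.
\end{theorem}

This contains \cite[Theorem 1]{BB}, where $f$ is compactly supported and the rate is $(\log D)^{-1/4+\varepsilon}$. We do not treat the variant \cite[Theorem 2]{BB}, in which the two coordinates move at different speeds.

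\subsection{Beyond mollification}
The Weyl sums for Theorem \ref{thm1} are inner products $\langle F_1,F_2\rangle$, where $F_j$ is the restriction to $[\bT]$ of a cusp form on $\bG_j$. A weighted sum $X$ of translations at split primes has each $F_j$ as an approximate eigenvector, with eigenvalue $m_j$, say. The usual proof that eigenvectors are orthogonal starts from
\[
m_1-m_2=(m_1-X)+(X-m_2).
\]
We raise this identity to a power $k\approx\frac12\log\log D$ and apply the Cauchy--Schwarz inequality (Lemma \ref{binomial}). What remains is a polynomial in $X-m_j$. Duke's theorem moves it from $[\bT]$ to $[\bG_j]$, where it is majorized by $\cosh(X-m_j)$ and the primes are exactly independent.

Several ingredients come from earlier work. The idea of reducing the problem to correlations of each $F_j$ with its own translates, and of weighting the primes by differences of Hecke eigenvalues, is that of \cite{BBR}. It is emphasized in \cite{AB}, following \cite{Ve}, that such correlations require only Duke's theorem with polynomial dependence on the level. We derive that form of Duke's theorem from Waldspurger's formula in the standard way; compare \cite{CU} and, for a closely related statement for imaginary fields, \cite[Proposition 3.1]{Ki}. The case $k=1$ of our argument is akin to the Tur\'an--Kubilius step that \cite{BBR} uses for unequal speeds.

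The new step is the binomial expansion about the two eigenvalues. It replaces the large deviation analysis of \cite{BB} and the truncated exponential mollifiers of \cite{BBR,AB}. We use a single range of primes, and no tail or exceptional set has to be estimated. The characters of $[\bT]$ do not enter the proof, so neither do the $L$-functions twisted by them, nor any explicit evaluation of ramified local periods.

\subsection{The plan of the paper}
Section \ref{sec:duke} states the form of Duke's theorem that we need; it is proved in Appendix \ref{app}. Section \ref{sec:weyl} reduces Theorem \ref{thm1} to a bound for $\langle F_1,F_2\rangle$, and Section \ref{sec:heur} explains the exponent $1/4$. Section \ref{sec:L} evaluates a sum over primes. Section \ref{sec:orth} contains the two main lemmas, and Section \ref{sec:proof} combines them. Implied constants may depend on $\bB_j$, $\mathscr O_j$, $K_{j,\infty}$ and $\varepsilon$, while exponents written $O(1)$ are absolute.

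\section{Duke's theorem with level}\label{sec:duke}

In this section we work with one algebra, of discriminant $N$, and drop the index $j$.

\subsection{Translations at split primes}
Let $p$ split in $E$, so that $p\nmid N$. By \eqref{optimal}, the order $\mathscr O_p$ contains the two idempotents of $\rho(E_p)$. We may therefore identify $\mathscr O_p$ with $M_2(\Z_p)$ in such a way that $\rho$ is the diagonal embedding of $E_p=\Q_p\times\Q_p$.

Let $\varpi_p=(p,1)\in\bT(\Q_p)$, and let $\Gamma\subset\bT(\A)$ be the free abelian group generated by the $\varpi_p$. For $\gamma=\prod\varpi_p^{e_p}$ put $n(\gamma)=\prod p^{|e_p|}$. The group $\Gamma$ acts unitarily on $L^2([\bT])$ by translation, and on $L^2([\bG])$ by right translation through $\rho$. We extend both actions to the group ring $\R[\Gamma]$. Since $\iota(t)g\rho(\gamma)=\iota(t\gamma)g$, they are intertwined by the restriction map
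\[
\Psi\mapsto\Psi_\bT,\qquad \Psi_\bT(t)=\Psi(\iota(t)g).
\]

\subsection{The spectrum}\label{spectrum}
Let $\gamma\in\Gamma$ and $n=n(\gamma)$. The finite part of $K(\gamma)=K\cap\rho(\gamma)K\rho(\gamma)^{-1}$ comes from the units of an Eichler order of level $n$, so $[K:K(\gamma)]\le n^2$. The reduced norm maps these units onto $\widehat\Z^\times$, so no non-trivial automorphic character is $K(\gamma)$-invariant. Hence the spectrum of $[\bG]/K(\gamma)$ consists of
\begin{itemize}
\item the constant function $1$;
\item an orthonormal system of pure tensors in infinite-dimensional discrete representations, which we call cusp forms;
\item unitary Eisenstein series, if $\bB$ is split.
\end{itemize}
For such a function $u$, let $\Lambda_u\ge1$ be its eigenvalue under $1+\Delta$, where $\Delta\ge 0$ is the Laplacian. For $\gamma=1$ we denote the discrete part of this system by $\mathcal B$. We use three standard facts.
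\begin{enumerate}
\item[(a)] The Jacquet--Langlands transfer $\pi$ of a cusp form $u$ is cuspidal on $\PGL_2$. Its conductor is $Nn'$ with $n'\mid n$, and its archimedean conductor is $\ll\Lambda_u$. It satisfies the Ramanujan bound with exponent $7/64$ \cite{KS}; in particular $|\lambda_\pi(p)|\le2p^{7/64}$.
\item[(b)] The functions $u$ with $\Lambda_u\le R$ have total spectral measure $\ll(nR)^{O(1)}$. This is a crude form of Weyl's law; see \cite[\S2.6]{MV2}.
\item[(c)] For $\phi\in\mathcal B$ we have $\mathcal S_d(\phi)\ll_d\Lambda_\phi^{O_d(1)}$; see \cite[\S2.4]{MV2}.
\end{enumerate}

\subsection{Correlations on the torus}

\begin{prop}\label{duke}
Assume GRH. There is an absolute constant $b$ such that, for $\gamma\in\Gamma$ and every smooth function $\Psi$ on $[\bG]/K(\gamma)$ with $\mathcal S_b(\Psi)<\infty$,
\[
\int_{[\bT]}\Psi_\bT=\int_{[\bG]}\Psi+O\big(n(\gamma)^b\,\mathcal S_b(\Psi)\,D^{-1/5}\big).
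\]
\end{prop}

For $A\ge1$ and $Y=\sum y_\gamma\gamma\in\R[\Gamma]$ put $|Y|_A=\sum|y_\gamma|\,n(\gamma)^A$. This norm is submultiplicative.

\begin{cor}\label{transfer}
Assume GRH. There is an absolute constant $A\geq1$ such that, for $\phi\in\mathcal B$ and $Y\in\R[\Gamma]$,
\[
\langle Y\phi_\bT,\phi_\bT\rangle_{[\bT]}=\langle Y\phi,\phi\rangle_{[\bG]}+O\big(|Y|_A\,\Lambda_\phi^A\,D^{-1/5}\big).
\]
\end{cor}

\begin{proof}
By linearity take $Y=\gamma$, and apply Proposition \ref{duke} to $\Psi=(\gamma\phi)\bar\phi$. Translation by a finite adele commutes with differentiation, so $\mathcal S_b(\Psi)\ll\mathcal S_b(\phi)^2$. Now use (c).
\end{proof}

\section{Reduction to an inner product}\label{sec:weyl}

We return to two algebras. Theorem \ref{thm1} is trivial for bounded $D$, so we take $D$ large. For $\phi_j\in\mathcal B_j$ write $F_j=(\phi_j)_\bT\in L^2([\bT])$ and $\Lambda_j=\Lambda_{\phi_j}$.

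\begin{theorem}\label{thm2}
Assume GRH, and suppose that $\bB_1\not\simeq\bB_2$. If $\phi_1\in\mathcal B_1$ and $\phi_2\in\mathcal B_2$ are non-constant, then
\[
\langle F_1,F_2\rangle\ll(\Lambda_1\Lambda_2)^{O(1)}\frac{\log\log D}{(\log D)^{1/4}}.
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm1}]
The functions $\phi_1\otimes\bar\phi_2$ form an orthonormal basis of $L^2_{\rm disc}([\bG]_K)$. Moving powers of the two Laplacians onto $f$ gives
\[
\langle f,\phi_1\otimes\bar\phi_2\rangle\ll_r\mathcal S_{4r}(f)(\Lambda_1\Lambda_2)^{-r}.
\]
For a large absolute $r$, the expansion of $f$ converges uniformly by (b) and (c), and we may integrate it over the diagonal orbit. The period of $\phi_1\otimes\bar\phi_2$ is $\langle F_1,F_2\rangle$, and the term $1\otimes1$ gives the main term. If exactly one $\phi_j$ is constant, the period is $\ll(\Lambda_1\Lambda_2)^{O(1)}D^{-1/5}$ by Proposition \ref{duke} with $\gamma=1$. Theorem \ref{thm2} bounds the other periods, and the sum converges by (b).
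\end{proof}

From now on $\phi_1,\phi_2$ are non-constant, with transfers $\pi_1,\pi_2$ and Hecke eigenvalues $\lambda_1(p),\lambda_2(p)$. Corollary \ref{transfer} with $Y=1$ gives $\|F_j\|^2\ll\Lambda_j^A$. This proves Theorem \ref{thm2} when $\Lambda_1\Lambda_2>\log D$, so we may assume that
\begin{equation}\label{small}
\Lambda_1\Lambda_2\le\log D.
\end{equation}
For a split prime $p$ put
\begin{equation}\label{defs}
W_p=\frac{\varpi_p+\varpi_p^{-1}}2\in\R[\Gamma],\qquad \omega_{j,p}=\frac{\sqrt p\,\lambda_j(p)}{p+1},\qquad c_p=\omega_{1,p}-\omega_{2,p}.
\end{equation}
By (a), $|c_p|\le4p^{-25/64}$. Given a finite set $\mathcal P$ of split primes, define
\begin{equation}\label{defX}
X=\sum_{p\in\mathcal P}c_pW_p,\qquad m_j=\sum_{p\in\mathcal P}c_p\omega_{j,p},\qquad V=m_1-m_2=\sum_{p\in\mathcal P}c_p^2.
\end{equation}
The element $X$ acts as a bounded self-adjoint operator on each of $L^2([\bT])$, $L^2([\bG_1])$ and $L^2([\bG_2])$.

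\section{Heuristics}\label{sec:heur}

This section is not used in the proof. In the spectral measure of $\phi_j$, the $W_p$ are independent random variables with mean $\omega_{j,p}$ and variance close to $1/2$. So $X$ is roughly Gaussian with mean $m_j$ and variance $V/2$, and Corollary \ref{transfer} suggests the same for the spectral measure of $F_j$. If these two measures had exactly the Gaussian densities $h_1,h_2$, the Cauchy--Schwarz inequality would give
\[
|\langle F_1,F_2\rangle|\le\int_\R\sqrt{h_1h_2}=e^{-V/4}.
\]
This is the mechanism of Kakutani's theorem on singular product measures \cite{Ka}. We shall have $V\sim\log\log D$, which accounts for the exponent $1/4$. Corollary \ref{transfer} controls only a limited number of moments of $X$, but Lemma \ref{binomial} will show that the first $V$ moments suffice.

\section{$L$-functions}\label{sec:L}

\subsection{Generalities}
We use GRH for Dirichlet $L$-functions, and for the standard, adjoint and Rankin--Selberg $L$-functions of cusp forms on $\PGL_2$ and their twists by $\eta$. If $L(s)$ is one of these and has analytic conductor $Q$, then GRH gives
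\begin{equation}\label{lindelof}
L(1/2)\ll Q^\varepsilon,\qquad 1/L(1)\ll Q^\varepsilon,
\end{equation}
and
\begin{equation}\label{logder}
\frac{L'}{L}(s)\ll\log\big(Q(2+|s|)\big)\qquad(\Re s\ge3/4,\ |s-1|\ge1/4).
\end{equation}
These follow from Littlewood's argument and from the partial fraction expansion of $L'/L$; see \cite[Chapter 5]{IK}. Neither argument needs the Ramanujan conjecture.

\subsection{A sum over split primes}
The hypothesis $\bB_1\not\simeq\bB_2$ is used only in the next lemma.

\begin{lemma}\label{primes}
Assume GRH and \eqref{small}. Let $y=(\log D)^8\le x$, and let $\mathcal P$ be the set of split primes in $(y,x]$. Then
\[
V=\log\frac{\log x}{\log y}+O(1).
\]
\end{lemma}

\begin{proof}
By (a), the conductors of $\pi_1$ and $\pi_2$ are the discriminants $N_1$ and $N_2$ of the two algebras, which are squarefree and distinct. The conductor of $\pi_j\otimes\eta$ is divisible by $p^2$ for each $p\mid D$. Hence, for $\psi\in\{1,\eta\}$, the function $L(s)=L(s,\pi_i\times(\pi_j\otimes\psi))$ is entire unless $i=j$ and $\psi=1$, in which case it has a simple pole at $s=1$. Let $e\in\{0,1\}$ be the order of the pole. By \eqref{small}, the analytic conductor is $D^{O(1)}$.

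Let $z\geq 2$, which we may take to be half an odd integer. Apply Perron's formula to $-L'/L$ on $\Re s=2$, truncated at height $z^3$, and move the contour to $\Re s=3/4$ using \eqref{logder}. By (a), the higher prime powers contribute $O(z^{1/2+7/32}\log z)$, and the primes dividing $N_1N_2D$ contribute $O(z^{7/32}\log D)$. Thus
\[
\sum_{p\le z}\psi(p)\lambda_i(p)\lambda_j(p)\log p=ez+O\big(z^{3/4}\log^2(Dz)\big).
\]
Detecting split primes by $\frac12(1+\eta(p))$ and expanding the square, we get
\[
\sum_{p\le z,\ p\text{ split}}(\lambda_1(p)-\lambda_2(p))^2\log p=z+O\big(z^{3/4}\log^2(Dz)\big).
\]
The lemma follows by partial summation, since $y^{-1/4}\log^2D=1$.
\end{proof}

\section{Orthogonality}\label{sec:orth}

Let $C_k(z)=\sum_{r=0}^kz^{2r}/(2r)!$. For real $z$ we have $C_k(z)\le\cosh z$.

\begin{lemma}\label{binomial}
Let $X$ be a bounded self-adjoint operator on a Hilbert space. For any vectors $F_1,F_2$, real numbers $m_1,m_2$ and integer $k\ge0$,
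\[
\frac{|m_1-m_2|^k}{2^kk!}\,|\langle F_1,F_2\rangle|\le\prod_{j=1}^2\big\langle C_k(X-m_j)F_j,F_j\big\rangle^{1/2}.
\]
\end{lemma}

\begin{proof}
The binomial theorem for the commuting self-adjoint operators $m_1-X$ and $X-m_2$ gives
\[
\frac{(m_1-m_2)^k}{2^kk!}\langle F_1,F_2\rangle=\sum_{r+r'=k}\Big\langle\frac{(m_1-X)^r}{2^rr!}F_1,\frac{(X-m_2)^{r'}}{2^{r'}r'!}F_2\Big\rangle.
\]
Apply the Cauchy--Schwarz inequality, and use $(2^rr!)^2\ge(2r)!$.
\end{proof}

\begin{lemma}\label{cosh}
With the notation \eqref{defX}, we have $\langle\cosh(X-m_j)\phi_j,\phi_j\rangle\ll e^{V/4}$ for $j=1,2$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Fix $j$ and $p\in\mathcal P$, and put $\omega(r)=\langle\varpi_p^r\phi_j,\phi_j\rangle$. The matrix coefficient of $\phi_j$ is a radial function on the $(p+1)$-regular tree $\PGL_2(\Q_p)/\PGL_2(\Z_p)$, and $\omega(\pm r)$ is its value at distance $r$ from the origin. It is an eigenfunction of the adjacency operator, with eigenvalue $\sqrt p\,\lambda_j(p)=(p+1)\omega_{j,p}$. At distances $0$ and $1$ this says that
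\[
\omega(1)=\omega_{j,p},\qquad 1+p\,\omega(2)=(p+1)\,\omega(1)^2.
\]
As $|\omega(1)|\le1$, it follows that $\omega(2)\le\omega(1)^2$. The operator $Z_p=W_p-\omega_{j,p}$ therefore has norm at most $2$ and satisfies
\[
\langle Z_p\phi_j,\phi_j\rangle=0,\qquad\langle Z_p^2\phi_j,\phi_j\rangle=\frac{1+\omega(2)}2-\omega(1)^2\le\frac12.
\]
Since $\phi_j$ is a pure tensor of norm one, and $Z_p$ acts only on its component at $p$, Taylor's formula gives
\[
\langle e^{\pm(X-m_j)}\phi_j,\phi_j\rangle=\prod_{p\in\mathcal P}\langle e^{\pm c_pZ_p}\phi_j,\phi_j\rangle\le\prod_{p\in\mathcal P}\Big(1+\frac{c_p^2}4+O(|c_p|^3)\Big).
\]
This is $\ll e^{V/4}$, because $\sum|c_p|^3\ll\sum p^{-75/64}\ll1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof}

Let $A$ be as in Corollary \ref{transfer}. Let $\mathcal P$ be the set of split primes in $(y,x]$, where
\[
y=(\log D)^8,\qquad\log x=\frac{\log D}{10(A+2)\log\log D},
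\]
and put $k=\lfloor V/2\rfloor$. Lemma \ref{primes} gives
\begin{equation}\label{sizeV}
e^V\asymp\frac{\log D}{(\log\log D)^2},
\end{equation}
so that $1\le k\le\log\log D$ for large $D$.

Since $|\omega_{j,p}|\le1$ and $|c_p|\le2$, we have $|X-m_j|_A\le4x^{A+1}\le x^{A+2}$. Hence
\[
|C_k(X-m_j)|_A\le2x^{2k(A+2)}\le2D^{1/5}.
\]
By Corollary \ref{transfer}, the inequality $C_k\le\cosh$ and Lemma \ref{cosh},
\[
\langle C_k(X-m_j)F_j,F_j\rangle\le\langle\cosh(X-m_j)\phi_j,\phi_j\rangle+O(\Lambda_j^A)\ll\Lambda_j^Ae^{V/4}.
\]
Lemma \ref{binomial}, applied on $L^2([\bT])$, now gives
\[
\frac{(V/2)^k}{k!}\,|\langle F_1,F_2\rangle|\ll(\Lambda_1\Lambda_2)^{A/2}e^{V/4}.
\]
By Stirling's formula, $(V/2)^k/k!\gg V^{-1/2}e^{V/2}$. With \eqref{sizeV} we conclude that
\[
\langle F_1,F_2\rangle\ll(\Lambda_1\Lambda_2)^{A/2}V^{1/2}e^{-V/4}\ll(\Lambda_1\Lambda_2)^{A/2}\frac{\log\log D}{(\log D)^{1/4}}.
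\]
This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.\qed

\begin{remark}
The right-hand side in Lemma \ref{binomial} depends only on the absolute values of the Fourier coefficients $\widehat F_j(\chi)$ on $[\bT]$. The bound of Theorem \ref{thm2} therefore also holds for $\sum_\chi|\widehat F_1(\chi)\widehat F_2(\chi)|$. This is the sum that is converted into a fractional moment of $L$-functions in \cite[\S4]{BB}.
\end{remark}

\appendix

\section{Proof of Proposition \ref{duke}}\label{app}

We keep the notation of Section \ref{sec:duke}, with $n=n(\gamma)$. It suffices to show that every non-constant $u$ in the spectrum of $[\bG]/K(\gamma)$ satisfies
\begin{equation}\label{weylsum}
\int_{[\bT]}u_\bT\ll n^2\Lambda_uD^{-1/5}.
\end{equation}
Indeed, the spectral expansion of $\Psi$ converges locally uniformly by Sobolev's inequality, and $[\bT]$ is compact. By the Cauchy--Schwarz inequality and Parseval's identity, the error in Proposition \ref{duke} is then
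\[
\ll n^2D^{-1/5}\,\|(1+\Delta)^r\Psi\|_2\Big(\int\Lambda_u^{2-2r}\,du\Big)^{1/2},
\]
where $du$ is the spectral measure. For a large absolute $r$, the integral is $\ll n^{O(1)}$ by (b).

Let $dt_p$ be the Haar measure on $\bT(\Q_p)$ that gives the image of $\mathcal O_{E,p}^\times$ volume one. Let $dt_\infty$ be the probability measure if $E$ is imaginary, and $dy/|y|$ on $\bT(\R)=\R^\times$ if $E$ is real. By the class number formula and \eqref{lindelof}, the volume $H$ of $[\bT]$ for $\prod_vdt_v$ satisfies
\begin{equation}\label{volume}
H\asymp D^{1/2}L(1,\eta)\gg D^{1/2-\varepsilon}.
\end{equation}
When $\bG(\Q_v)=\PGL_2(\Q_v)$, we write $U_v$ for its standard maximal compact subgroup.

\subsection{Cusp forms}
Let $u=\otimes u_v$, with $\|u_v\|=1$, lie in the representation $\sigma$ with transfer $\pi$. Let $S$ consist of $\infty$ and the primes dividing $NnD$. Waldspurger's formula (\cite[Proposition 7]{Wa}, \cite[Theorem 1.4]{YZZ}), applied to $\sigma(g)u$, states that
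\[
\Big|\int_{[\bT]}u_\bT\Big|^2=\frac cH\,\frac{\zeta^S(2)L^S(\frac12,\pi)L^S(\frac12,\pi\otimes\eta)}{L^S(1,\eta)L^S(1,\Ad\pi)}\prod_{v\in S}\int_{\bT(\Q_v)}\langle\sigma_v(\rho(t))u_v,u_v\rangle\,dt_v.
\]
Here $c$ is an absolute constant, and the superscript $S$ removes the Euler factors in $S$. By (a), each finite Euler factor that has been removed is $\asymp1$. As $O(1)^{|S|}\ll(nD)^\varepsilon$, the quotient of $L$-values is $\ll(n\Lambda_uD)^\varepsilon$ by \eqref{lindelof}.

If $E_v$ is a field, then $\bT(\Q_v)$ has volume at most $2$, which bounds the local integral. Otherwise $\rho(\bT(\Q_v))$ is the diagonal group. In that case (a) and the decay of matrix coefficients (\cite{CHH}, in the form of \cite[\S2.5.1]{MV2}) give
\[
\langle\sigma_v(\diag(y,1))u_v,u_v\rangle\ll d_v\max(|y|_v,|y|_v^{-1})^{-1/4},
\]
with an absolute constant, where $d_v$ is the dimension of the span of $U_vu_v$. So the local integral is $O(d_v)$. Since $\prod d_v\le2n^2$, we obtain
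\[
\Big|\int_{[\bT]}u_\bT\Big|^2\ll H^{-1}n^2(n\Lambda_uD)^\varepsilon,
\]
and \eqref{weylsum} follows from \eqref{volume}.

\subsection{Eisenstein series}
Here $\bG=\PGL_2$. After a fixed right translation we may assume that $K={\rm PSO}(2)\prod_pU_p$ in the standard coordinates. Let $\bP$ be the upper triangular subgroup. Then $u$ is the Eisenstein series attached to a section $h=\otimes h_v$ with
\[
h\Big(\begin{pmatrix}a&*\\0&d\end{pmatrix}x\Big)=\xi(a/d)\,|a/d|^{1/2}h(x),\qquad\xi=\chi|\cdot|^{i\tau},
\]
where $\tau\in\R$ and $\chi$ is a Dirichlet character of conductor dividing $n$; see \cite{GJ}. We have $\Lambda_u=5/4+\tau^2$, and each $h_v$ has norm one in $L^2(U_v)$. Thus $|h_v|=1$ on $U_v$ for $v\nmid n$, and $\prod_{p\mid n}\sup_{U_p}|h_p|\le n$.

The group $\iota(\bT(\Q))$ acts simply transitively on $\bP(\Q)\bs\bG(\Q)$, so unfolding gives
\begin{equation}\label{unfold}
\int_{[\bT]}u_\bT=\frac1H\prod_v\int_{\bT(\Q_v)}h_v(g_v\rho(t))\,dt_v.
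\end{equation}
This holds initially with $\xi|\cdot|^s$ in place of $\xi$, for $\Re s>1/2$. The local integrals below converge for $\Re s>-1/2$, so the resulting formula continues analytically to $s=0$.

We first remove $g_v$. Let $E_v$ act on row vectors through $\rho$. By \eqref{optimal}, $\Z_p^2$ is a free $\mathcal O_{E,p}$-module of rank one. Let $e_p$ be a generator, let $e_\infty=(1,1)/\sqrt2$, and choose $\kappa_v\in U_v$ with bottom row $e_v$. Both $e_v$ and the bottom row of $g_v$ generate $\Q_v^2$ over $E_v$, the latter because $(0,1)$ generates $\Q^2$ over $\iota(E)$. Hence
\[
g_v=\begin{pmatrix}a_v&*\\0&1\end{pmatrix}\kappa_v\,\rho(z_v)\qquad\text{for some }a_v\in\Q_v^\times,\ z_v\in E_v^\times.
\]
Write $\mathcal O_E=\Z[\theta]$. The lower left entry $\ell_v$ of $\kappa_v\rho(\theta)\kappa_v^{-1}$ is $\det(e_v\rho(\theta),e_v)/\det\kappa_v$. It is a unit for finite $v$, and $|\ell_\infty|=\sqrt D/2$. On the other hand, $\ell_v/a_v$ is the lower left entry of $\iota(\theta)=g_v\rho(\theta)g_v^{-1}$, a non-zero rational number independent of $v$. The product formula gives $\prod_v|a_v|_v=\sqrt D/2$. After the substitutions $t\mapsto t/z_v$, the absolute value of \eqref{unfold} is therefore
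\[
\frac{D^{1/4}}{\sqrt2\,H}\Big|\prod_vJ_v\Big|,\qquad J_v=\int_{\bT(\Q_v)}h_v(\kappa_v\rho(t))\,dt_v.
\]

Modulo units, $\bT(\Q_p)$ is represented by the ideals $t\mathcal O_{E,p}$ that are integral and not divisible by $p$. For such $t$ the row $e_p\rho(t)$ is primitive, so $\kappa_p\rho(t)\in\left(\begin{smallmatrix}{\rm N}t&*\\0&1\end{smallmatrix}\right)U_p$, where ${\rm N}t$ is the norm of $t$. For $p\nmid n$ we take $h_p=1$ on $U_p$ and sum over these ideals, getting
\[
J_p=\frac{L_p(\frac12,\xi)L_p(\frac12,\xi\eta)}{L_p(1,\xi^2)}.
\]
For $p\mid n$ we get $|J_p|\le\sup_{U_p}|h_p|\sum_{m\in\Z}p^{-|m|/2}$. At infinity, $|J_\infty|\le1$ if $E$ is imaginary, while for real $E$
\[
|J_\infty|\le\int_{\R^\times}\Big(\frac{2|y|}{1+y^2}\Big)^{1/2}\frac{dy}{|y|}\ll1.
\]
By \eqref{lindelof} it follows that
\[
\int_{[\bT]}u_\bT\ll H^{-1}D^{1/4}\,n\,(n\Lambda_uD)^\varepsilon.
\]
Together with \eqref{volume} this gives \eqref{weylsum}, and completes the proof of Proposition \ref{duke}.\qed

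\begin{thebibliography}{MV10}

\bibitem[AB]{AB} E. Assing, V. Blomer, \emph{Simultaneous equidistribution, periods and subconvexity}, arXiv:2612.28673.

\bibitem[BB]{BB} V. Blomer, F. Brumley, \emph{Simultaneous equidistribution of toric periods and fractional moments of $L$-functions}, arXiv:2009.07093. Numbering refers to the version of September 2020.

\bibitem[BBR]{BBR} V. Blomer, F. Brumley, M. Radziwi\l\l, \emph{Joint Linnik problems}, arXiv:2603.05609.

\bibitem[CU]{CU} L. Clozel, E. Ullmo, \emph{\'Equidistribution de mesures alg\'ebriques}, Compos. Math. \textbf{141} (2005), 1255--1309.

\bibitem[CHH]{CHH} M. Cowling, U. Haagerup, R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[Du]{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem[EL]{EL} M. Einsiedler, E. Lindenstrauss, \emph{Joinings of higher rank torus actions on homogeneous spaces}, Publ. Math. IH\'ES \textbf{129} (2019), 83--127.

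\bibitem[GJ]{GJ} S. Gelbart, H. Jacquet, \emph{Forms of ${\rm GL}(2)$ from the analytic point of view}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 213--251.

\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem[Ka]{Ka} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. \textbf{49} (1948), 214--224.

\bibitem[KS]{KS} H. Kim, P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[Ki]{Ki} K.-S. Kim, \emph{Mixing of ring class packets on quaternionic quotients}, arXiv:2612.43346.

\bibitem[Li]{Li} Yu. V. Linnik, \emph{Ergodic properties of algebraic fields}, Springer, 1968.

\bibitem[MV06]{MV1} Ph. Michel, A. Venkatesh, \emph{Equidistribution, $L$-functions and ergodic theory: on some problems of Yu.\ Linnik}, Proceedings of the ICM 2006, Vol. II, 421--457.

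\bibitem[MV10]{MV2} Ph. Michel, A. Venkatesh, \emph{The subconvexity problem for ${\rm GL}_2$}, Publ. Math. IH\'ES \textbf{111} (2010), 171--271.

\bibitem[OAI]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem[RS]{RS} M. Radziwi\l\l, K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem[So]{So} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009), 981--993.

\bibitem[Ve]{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

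\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang, W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Annals of Mathematics Studies \textbf{184}, Princeton, 2013.

\end{thebibliography}

\end{document}
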